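\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\pa{\partial}\def\o{\omega}
\def\pt{\partial^\omega_t}\def\po{\partial_\omega}
\def\e{\epsilon}\def\ve{\varepsilon}\def\g{\gamma}\def\l{\lambda}\def\d{\delta}
\def\ol{\overline}\def\ul{\underline}\def\la{\langle}\def\ra{\rangle}
\def\W{\mathcal W}\def\M{\mathcal M}\def\G{\mathcal G}\def\I{\mathcal I}
\DeclareMathOperator*{\osc}{osc}
\begin{document}

\title{\bf Fully nonlinear stochastic and rough PDEs with a merely continuous drift: Comparison and the role of adaptedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider uniformly parabolic, fully nonlinear rough and stochastic PDEs in one space variable. The drift need not be convex, and it is only continuous in time and space. For a semilinear diffusion coefficient we prove comparison and existence of viscosity solutions along every rough path. For a class of fully nonlinear diffusion coefficients we prove the same almost surely, when the noise is Brownian and the drift is adapted. Adaptedness cannot be dropped: for almost every Brownian path there is a convex, uniformly continuous, uniformly parabolic drift for which the equation has two solutions with zero initial value.
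\end{abstract}

\section{Introduction}

This paper is about the comparison principle for
\begin{equation}\label{RPDE}
du=f(t,x,u,u_x,u_{xx})\,dt+g(t,x,u,u_x)\,d\o_t\ \text{ on }[0,T]\times\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\o$ is a rough path. If $\o$ is a Brownian sample path, \eqref{RPDE} is a Stratonovich SPDE. Buckdahn, Keller, Ma, \& Zhang \cite{BKMZ} defined viscosity solutions of \eqref{RPDE} under a weak standing hypothesis: $f(t,x,y,z,\g)$ is continuous, Lipschitz in $(y,z,\g)$, and nondecreasing in $\g$. Their comparison and existence theorem \cite[Theorem 7.14]{BKMZ} needs much more. The coefficient $g$ must be semilinear, and $f$ must be a uniformly parabolic Bellman--Isaacs operator that is convex or concave in $\g$ and has coefficients Lipschitz in $x$.

The subject goes back to Lions \& Souganidis \cite{LS1,LS2}; see the survey \cite{So}. Linear and semilinear noise was treated by Buckdahn \& Ma \cite{BM}, Caruana, Friz, \& Oberhauser \cite{CFO}, and Diehl \& Friz \cite{DF}. For noise that is nonlinear in the gradient, see Friz, Gassiat, Lions, \& Souganidis \cite{FGLS}, Seeger \cite{Se}, and Gassiat \& Seeger \cite{GS}. Many of these results allow degenerate equations in any dimension. They all require regularity of the drift in $x$, typically the structure condition of \cite{CIL}. Divergence form equations with nonlinear gradient noise were studied by entropy methods in \cite{DG,FG}.

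Without noise, a uniformly parabolic equation in one space variable needs neither convexity nor regularity in $x$; this goes back to Kruzhkov \cite{Kr}. One would therefore like to prove comparison for \eqref{RPDE}, for every smooth $g$ and every path, from the standing hypothesis and uniform parabolicity alone. We show that this statement is false, and we prove it in two situations.

(i) It holds for every rough path if $g$ is semilinear (Theorem \ref{T:semi}). For bounded sub- and supersolutions this contains \cite[Theorem 7.14]{BKMZ}, and removes from it the convexity, the Bellman--Isaacs form, and all regularity in $x$ beyond continuity.

(ii) It holds almost surely if $\o$ is Brownian, $f$ is adapted, and $g$ is fully nonlinear with a natural behavior at large gradients (Theorem \ref{T:BM}). The competing sub- and supersolutions need not be adapted. If $g$ depends on $u$, we take $u_0\in C^{1,1}_b$.

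(iii) It fails for almost every Brownian path if $f$ may anticipate, already when $g=uu_x$ near the origin (Theorem \ref{T:counter}). So semilinearity cannot be dropped from (i), and adaptedness cannot be dropped from (ii).

Our plan follows \cite{BKMZ}: we trap all viscosity solutions between classical supersolutions and subsolutions, and then show that the gap closes. The estimates needed for this must not depend on any modulus of $f$. We get them from Kruzhkov's doubling of the space variable \cite{Kr} (see also \cite{AC}). As in the work of Lions and Souganidis, the test functions are transported by the characteristics. The gap is closed by an energy estimate whose weight depends on the gradient, a device in the spirit of \cite{LSU}. The leading It\^o terms cancel in this estimate, and this is the only step that uses adaptedness.

Section \ref{S:pre} recalls the framework, and Section \ref{S:est} contains the a priori estimates. In Section \ref{S:cl} we construct classical solutions and extremal viscosity solutions. Comparison is proved in Section \ref{S:comp}, and the counterexample is in Section \ref{S:ex}. Two auxiliary lemmas are proved in the Appendix.

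Two conventions apply throughout. All viscosity sub- and supersolutions are bounded and continuous; we do not treat the polynomial growth allowed in \cite{BKMZ}. Only finitely many derivatives of $g$ are used and, as in \cite{BKMZ}, we do not count them. We write $\la z\ra=(1+z^2)^{1/2}$, and $\|\cdot\|$ is the supremum norm.

\section{Rough PDEs and their characteristics}\label{S:pre}

\subsection{The equation}
Fix $\alpha\in(1/3,1/2]$, $\beta\in(0,1]$ with $\alpha(2+\beta)>1$, and a truly rough $\alpha$-H\"older path $\o$, as in \cite[Section 2]{BKMZ}. Almost every Brownian path qualifies when $\alpha<1/2$. We use the spaces $C^k_{\alpha,\beta}$ and the path derivatives defined there. Thus $du=\pt u\,dt+\po u\,d\o$, and both derivatives obey the ordinary chain rule. A function is \emph{smooth} if it lies in $C^k_{\alpha,\beta}$ for all $k$; the bounds are then uniform in space.

Put $\mathcal Lu=\pt u-f(\cdot,u,u_x,u_{xx})$. A smooth $u$ with $\po u=g(\cdot,u,u_x)$ is a \emph{classical} solution (subsolution, supersolution) if $\mathcal Lu=0$ ($\le0$, $\ge0$). A function $u$ is a \emph{viscosity subsolution} if $\mathcal L\varphi(t_0,x_0)\le0$ for each $t_0>0$ and each $\varphi\in C^2_{\alpha,\beta}$ that satisfies $\varphi(t_0,x_0)=u(t_0,x_0)$ and
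\[
\po\varphi=g(\cdot,\varphi,\varphi_x),\quad \varphi\ge u\quad\text{on some }[t_0-\d,t_0]\times[x_0-\d,x_0+\d].
\]
Supersolutions are defined symmetrically. We say that \emph{comparison holds} if $u_1\le u_2$ for every viscosity subsolution $u_1$ and supersolution $u_2$ with $u_1(0,\cdot)\le u_0\le u_2(0,\cdot)$.

\begin{assum}\label{A:f}
$f$ is continuous, $|f(t,x,0,0,0)|\le K_0$, $f$ is $L$-Lipschitz in $y$ and in $z$, and
\[
\l(\g-\g')\le f(t,x,y,z,\g)-f(t,x,y,z,\g')\le\Lambda(\g-\g')\quad\text{for }\g\ge\g',
\]
where $K_0,L,\l,\Lambda>0$.
\end{assum}
We call $f$ \emph{regular} if, in addition, it is $C^\infty$ and each of its derivatives is $O(1+|y|+|z|+|\g|)$. The coefficient $g$ will satisfy one of the next two conditions.

\begin{assum}\label{A:semi}
$g=\sigma(t,x)z+g_0(t,x,y)$ with $\sigma$ and $g_0$ smooth.
\end{assum}

\begin{assum}\label{A:g}
$g$ is $C^\infty$, it is $C^\infty_b$ on $\{|z|\le1\}$, and there are $\sigma_\pm,g_\pm\in C_b^\infty$ such that
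\[
g=\sigma_\pm(t,x)z+g_\pm(t,x,y,1/z)\quad\text{for }\pm z\ge1 .
\]
\end{assum}
Assumption \ref{A:g} imposes no structure for bounded $z$. It covers $\sqrt{1+z^2}$, and every $C_b^\infty$ function that vanishes for large $|z|$. See also Remark \ref{R:g}.

\subsection{The characteristic equations}
Let $\Theta_{s,t}$ be the flow on $\R^3$ of
\begin{equation}\label{char}
dx=-g_z\,d\o,\qquad dy=(g-zg_z)\,d\o,\qquad dz=(g_x+zg_y)\,d\o .
\end{equation}
For fixed $s$ write $(Q,U,P)(t,\cdot)=\Theta_{s,t}^{-1}$. These functions are constant along characteristics. Hence each $\Psi\in\{Q,U,P\}$ satisfies
\begin{equation}\label{transport}
\pt\Psi=0,\qquad \po\Psi=g_z\Psi_x-(g-zg_z)\Psi_y-(g_x+zg_y)\Psi_z .
\end{equation}
We use the following facts from \cite{BKMZ}.

(a) (Lemma 4.2 there.) There is a function $\mu>0$ such that
\begin{equation}\label{contact}
dU-P\,dQ=\mu\,(dy-z\,dx),\qquad\text{and hence}\qquad \po U-P\,\po Q=-\mu g .
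\end{equation}

(b) (Section 4.2 there.) Let $\tilde u_x,\tilde u_{xx}$ be bounded by $R$, and let $t-s\le\d(R)$. Then $\Theta_{s,t}$ maps the curve $x\mapsto(x,\tilde u,\tilde u_x)$ onto the corresponding curve of a function $u$, the \emph{push-forward} of $\tilde u$. The inverse operation is the \emph{pull-back}. One has $\po u=g$ if and only if $\po\tilde u=0$, and then
\[
\mu\,\mathcal Lu=\tilde u_t-F(t,x,\tilde u,\tilde u_x,\tilde u_{xx})
\]
at corresponding points. Here $F$ is $\mu f$ composed with the induced map on second order jets. In this range $|F|\le C(1+|y|)$. If $f$ is regular, $F$ is uniformly parabolic and smooth for bounded $y$. No bound on $\tilde u$ is needed, because under our assumptions the estimates on $\Theta$ are uniform in $y$.

(c) (Theorem 4.8 there.) For regular $f$ and a $C_b^\infty$ initial value, a classical solution exists for a short time. This time is controlled by finitely many derivatives of the initial value.

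(d) (Proposition 5.2 and Theorem 5.9 there.) Classical sub- and supersolutions are viscosity sub- and supersolutions. The viscosity properties pass to locally uniform limits of $u$ and $f$.

Under Assumption \ref{A:semi} the transformation in (b) is global \cite[Section 7.1]{BKMZ}. It reads $u(t,X(t,x))=Y(t,x,\tilde u(t,x))$, where $X-x$ and $Y-y$ are smooth and $X_x,Y_y$ are bounded away from zero. Moreover,
\begin{gather}
F=Y_y^{-1}f(t,X,Y,Z,\Gamma),\qquad Z=(Y_x+Y_yz)/X_x,\label{F}\\
\Gamma=\big(Y_{xx}+2Y_{xy}z+Y_{yy}z^2+Y_y\g-ZX_{xx}\big)/X_x^2 .\nonumber
\end{gather}

\subsection{Partial comparison}
We need the following version of \cite[Theorem 6.2]{BKMZ}. It and Lemma \ref{L:barrier} also hold with the inequalities reversed.

\begin{lem}\label{L:partial}
Let $f$ be regular, let $\varphi$ be a classical supersolution, and let $u$ be a viscosity subsolution with $u(s,\cdot)\le\varphi(s,\cdot)$. Then $u\le\varphi$ for $t\ge s$.
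\end{lem}
\begin{proof}
It suffices to argue on an interval $[s,s+\d]$ whose length depends only on $\varphi$. Let $\tilde\varphi$ be the pull-back of $\varphi$, and let $\varphi^\ve$ be the push-forward of $\tilde\varphi+\ve e^{C(t-s)}\la x\ra$. Then $\varphi^\ve>u$ for $t=s$ and for large $|x|$. At a first point of contact, the arguments of $F$ lie in a fixed bounded set, on which $F$ is Lipschitz. For large $C$ we get $\mathcal L\varphi^\ve>0$ there, which is impossible. So $u<\varphi^\ve$, and we let $\ve\to0$.
\end{proof}

\begin{lem}\label{L:barrier}
Let $u$ be a classical solution with $f$ regular. Suppose that $u(s,\cdot)\le\phi\in C_b^\infty$ and $\|\phi'\|+\|\phi''\|\le R$. Then
\[
u(t,\cdot)\le\phi+C(1+\|\phi\|)(t-s)^\alpha\quad\text{for }0\le t-s\le\d .
\]
Here $C$ and $\d$ depend only on $R$, $g$, $\o$, and the constants in Assumption \ref{A:f}.
\end{lem}
\begin{proof}
Since $|F|\le C(1+|y|)$, the function $\phi+C_1(1+\|\phi\|)(t-s)$ is a supersolution of the transformed equation for large $C_1$ and small $\d$. Its push-forward differs from it by $O((t-s)^\alpha)$. Apply Lemma \ref{L:partial}.
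\end{proof}
With $\phi$ constant, iteration bounds $\|u\|$ in terms of $\|u_0\|$. With $\phi$ a mollification of $u(s,\cdot)$ plus a constant, a bound on $u_x$ yields a modulus of continuity in $t$.

\section{Some a priori estimates}\label{S:est}

In this section $g$ satisfies Assumption \ref{A:g}; the case $g=0$ is included. We consider smooth functions $u$, defined on $[0,T_u]\times\R$ for some $T_u\le T$, such that
\begin{equation}\label{class}
\begin{gathered}
\po u=g(\cdot,u,u_x),\qquad \pt u=au_{xx}+h,\\
\l\le a\le\Lambda,\qquad |h|\le H(1+u_x^2),\qquad |u|\le H .
\end{gathered}
\end{equation}
Constants $C$ do not depend on the regularity of $a$ and $h$. Constants $C'$ may depend on everything. Put $\M(\g)=\Lambda\g^+-\l\g^-$.

\subsection{Doubling along the characteristics}
In the variables $(x,y,\arctan z)$, the vector field \eqref{char} extends to a $C_b^\infty$ field on $\R^2\times[-\frac\pi2,\frac\pi2]$. Indeed, for $\zeta=1/z$ its components are $-\sigma_\pm+\zeta^2\pa_\zeta g_\pm$, then $g_\pm+\zeta\pa_\zeta g_\pm$, and finally $\zeta$ times a $C_b^\infty$ function. By the first order expansion of rough flows \cite[Chapter 8]{FH}, the $C^2$ distance of $\Theta^{-1}_{s,t}$ from the identity in these variables is at most
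\[
\e(s,t):=C_g\Big(\osc_{[s,t]}\o+(t-s)^{2\alpha}\Big),\qquad\text{where }C_g:=0\text{ if }g=0 .
\]
The flow preserves the two boundary planes, and on them $Q$ does not depend on $y$. In particular $|Q_y|\le C\e/\la z\ra$. Put $D=\pa_x+z\pa_y$. For $s\le t\le t_1$ and small $\e=\e(s,t_1)$, we obtain
\begin{equation}\label{flow}
\begin{gathered}
|Q-x|,\,|U-y|\le\e,\qquad |DQ-1|+|P_z-1|+|\mu-1|\le C\e,\\
|Q_z|\le C\e\la z\ra^{-2},\qquad |P-z|\le C\e\la z\ra,\qquad |DP|\le C\e\la z\ra^2 .
\end{gathered}
\end{equation}

\begin{lem}\label{L:MP}
Let $\mathcal O\subset\R^2$ be closed. Let $W(t,x,x')$ be bounded above on $[s,t_1]\times\mathcal O$, with smooth first derivatives. Suppose that $\po W=\mathbf b\cdot\nabla W$ for a smooth vector field $\mathbf b$ on $\R^2$. Suppose also that
\begin{equation}\label{MP}
\pt W\le aW_{xx}+a'W_{x'x'}+C'|\nabla W|,\qquad 0\le a,a'\le\Lambda,
\end{equation}
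at the interior points where $W>0$. If $W\le0$ for $t=s$ and on $\pa\mathcal O$, then $W\le0$.
\end{lem}

Let $\Phi(t,q,q')$ have bounded derivatives of all orders $\ge1$, and put $\rho=\la\Phi_q\ra$. For $N\ge1$ we call $\Phi$ \emph{$N$-admissible} on $[s,t_1]$ if
\[
|\Phi_q+\Phi_{q'}|\le1,\qquad |\Phi_{qq}|,\,|\Phi_{qq'}|,\,|\Phi_{q'q'}|\le N\rho^2,\qquad \e N\le c_* ,
\]
where $c_*$ is a small absolute constant. Below, $Q,U,P,\mu$ are evaluated at $(t,x,y,p)$, and their primed versions at $(t,x',y',p')$. We determine $p$ and $p'$ as functions of $(t,x,y,x',y')$ by
\begin{equation}\label{pp}
P=\Phi_q(t,Q,Q'),\qquad P'=-\Phi_{q'}(t,Q,Q') .
\end{equation}
To solve \eqref{pp}, take $\arctan P$ and $\arctan P'$ as unknowns. Then $Q,Q'$ are $C\e$-Lipschitz functions of the unknowns, while $\arctan\Phi_q$ and $\arctan\Phi_{q'}$ are $CN$-Lipschitz in $(q,q')$. So the contraction principle gives a unique solution, which is smooth. Define
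\[
\W=U-U'-\Phi(t,Q,Q'),\qquad W(t,x,x')=\W\big(t,x,u(t,x),x',u(t,x')\big).
\]
For $t=s$ we have $W=u(s,x)-u(s,x')-\Phi(s,x,x')$.

\begin{lem}\label{L:double}
{\rm(i)} $\W_y=\mu$, $\W_x=-\mu p$, and $W_x=\mu(u_x-p)$. If $\Phi$ depends on a parameter $\vartheta$, then $\pa_\vartheta\W=-(\pa_\vartheta\Phi)(t,Q,Q')$. If $\Phi(t,q,q)=0$ for all $q$, then $\W=0$ whenever $(x,y)=(x',y')$.

{\rm(ii)} $\po W=\mathbf b\cdot\nabla W$ with $\mathbf b$ smooth. There is $C_*=C_*(\Lambda,H)$ such that \eqref{MP} holds wherever, at $(t,Q,Q')$,
\begin{equation}\label{super}
\Phi_t\ge\M(\Phi_{qq})+\M(\Phi_{q'q'})+C_*\rho^2(1+\e N^2).
\end{equation}
\end{lem}
\begin{proof}
(i) By \eqref{pp} and \eqref{contact},
\[
d\W=(dU-P\,dQ)-(dU'-P'dQ')=\mu(dy-p\,dx)-\mu'(dy'-p'dx').
\]
In particular, variations of $p$ and $p'$ do not contribute. This gives the formulas for the derivatives. If $\Phi$ vanishes on the diagonal, then $\Phi_q=-\Phi_{q'}$ there. So for $(x,y)=(x',y')$ the solution of \eqref{pp} has $p=p'$, and $\W=0$.

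(ii) In the same way, $\pt\W=-\Phi_t$ and $\po\W=-\mu g(t,x,y,p)+\mu'g(t,x',y',p')$. Therefore $\po W=bW_x+b'W_{x'}$, where
\[
b=\int_0^1g_z\big(t,x,u,p+\vartheta(u_x-p)\big)\,d\vartheta
\]
and $b'$ is defined likewise.

Let $\kappa$ and $\kappa'$ be the results of applying $\pa_x+p\,\pa_y$ to $p$ and $p'$. Differentiating \eqref{pp} gives
\begin{align*}
DP+P_z\kappa&=\Phi_{qq}(DQ+Q_z\kappa)+\Phi_{qq'}Q'_z\kappa',\\
-P'_z\kappa'&=\Phi_{qq'}(DQ+Q_z\kappa)+\Phi_{q'q'}Q'_z\kappa' .
\end{align*}
Both $\la p\ra$ and $\la p'\ra$ are comparable to $\rho$. So \eqref{flow} yields first $|\kappa|+|\kappa'|\le CN\rho^2$, and then $|\mu\kappa-\Phi_{qq}|\le C\e N^2\rho^2$. Since $W_x=\mu(u_x-p)$, we have
\[
|W_{xx}-\mu(u_{xx}-\kappa)|\le C'|W_x|,\qquad |h|\le H(1+p^2)+C'|W_x| .
\]
It follows that
\[
\mu\,\pt u(t,x)\le aW_{xx}+\M(\Phi_{qq})+C\rho^2(1+\e N^2)+C'|W_x| .
\]
The term $-\mu'\pt u(t,x')$ obeys the analogous bound in the primed variables. Finally, $\pt W=-\Phi_t+\mu\,\pt u(t,x)-\mu'\pt u(t,x')$.
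\end{proof}

\subsection{The gradient bound}
\begin{prop}\label{P:Lip}
Under \eqref{class}, $\|u_x(t,\cdot)\|\le C\min\{t^{-1/2},\,1+\|u_x(0,\cdot)\|\}$.
\end{prop}
\begin{proof}
Let $N=\max\{1,(2C_*+H)/\l\}$. Choose $\d\le1$ such that $\e(s,s+\d)N^2\le c_*$ for all $s$. Let $t_1-s=\ell^2\le\d$. We take
\[
\text{either}\quad(\theta,A)=(2H,\,1/\ell)\qquad\text{or}\quad(\theta,A)=(0,\,1+\|u_x(s,\cdot)\|).
\]
It suffices to prove $\|u_x(t_1,\cdot)\|\le CA$ in both cases.

Fix $\eta\in C_b^\infty(\R)$ with $\eta\ge0$, $-1\le\eta'\le0$, and $\eta'=-1$ on $[-6H-2,6H+2]$. Let $\Omega$ solve $\Omega'=A\exp(N\eta(\Omega))$ with $\Omega(0)=0$. Then $A\le\Omega'\le CA$ and $\Omega''=N\eta'(\Omega)\Omega'^2$. Hence
\[
\Phi=\Omega(q-q')+\theta(t_1-t)/\ell^2
\]
is $N$-admissible. Let $\mathcal O=\{x\ge x'\}$. Then $W\le0$ for $t=s$ and on $\pa\mathcal O$.

Let $\W^0=\W+\theta(t_1-t)/\ell^2$. This function vanishes for $(x,y)=(x',y')$, decreases in $x$ because $p>0$, and is $2$-Lipschitz in $y$. So $\W^0\le2|y-y'|\le4H$ on $\mathcal O$. Where $W>0$ we thus have $|\Omega(Q-Q')|=|U-U'-\W^0|\le6H+2$. There $\Omega''=-N\Omega'^2$, and the right side of \eqref{super} is at most
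\[
(-2\l N+4C_*)\Omega'^2\le-2H\Omega'^2\le-\theta/\ell^2=\Phi_t .
\]
Lemma \ref{L:MP} gives $W\le0$. At time $t_1$, $W$ vanishes on the diagonal. So $W_x\le0$ there, that is, $u_x\le p\le CA$. For the lower bound, apply this to $-u$, which satisfies \eqref{class} with $-g(t,x,-y,-z)$.
\end{proof}

\subsection{Continuity of the gradient}
\begin{lem}\label{L:growth}
Assume \eqref{class} and $|u_x|\le H$. For all $K,A>0$ there are $R\ge2$ and $\theta,\ell_0>0$ with the following property. Let $t_1-s=\ell^2\le\ell_0^2$, $\e(s,t_1)\le K\ell$, and $|M|\le H$. Suppose that $u_x\le M$ on $[s,t_1]\times[x_0-R\ell,x_0+R\ell]$, and that
\begin{equation}\label{gap}
u(s,x_1)-u(s,x_2)\le M(x_1-x_2)-A\ell
\end{equation}
for some $x_2<x_1$ in $[x_0-2\ell,x_0+2\ell]$. Then $u_x(t_1,x_0)\le M-\theta$.
\end{lem}
\begin{proof}
{\it Step 1: the barrier.} For $r\in[0,1]$ and $\zeta\in\R^2$ put
\[
\G(r,\zeta)=(r+\tfrac14)^{-k}\exp\Big(-\frac{|\zeta-(d,-d)|^2}{4\l(r+\frac14)}\Big),\qquad k=1+\frac\Lambda\l ,
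\]
and $\phi=\G-\G(1,0)$. A direct computation gives
\begin{equation}\label{sub}
a\G_{11}+a'\G_{22}-\G_r\ge\G/(r+\tfrac14)\quad\text{for }a,a'\in[\l,\Lambda].
\end{equation}
For large $d$, the function $\G(\cdot,0)$ increases on $[0,1]$. Hence $\phi\le0$ on $\{\zeta_1=\zeta_2\}$. Also, $\phi(0,\zeta)>0$ implies $|\zeta-(d,-d)|^2<\frac25d^2+\l k\log5$. We fix $d$ so large that this forces $\zeta_1\ge K+2$ and $\zeta_2\le-K-2$. Then we fix $R$ so large that $\phi\le-\G(1,0)/2$ for $|\zeta|\ge R-2K$.

Put $c_1=\phi_1(1,0)=-\phi_2(1,0)>0$, and let $\eta>0$ be small. Define $p_0$ and $q_0$ by
\[
P(t_1,x_0,u(t_1,x_0),p_0)=M-c_1\eta,\qquad q_0=Q(t_1,x_0,u(t_1,x_0),p_0).
\]
Then $|q_0-x_0|\le K\ell$. Set
\[
\Phi=M(q-q')-\eta\ell\,\phi\Big(\frac{t-s}{\ell^2},\frac{q-q_0}\ell,\frac{q'-q_0}\ell\Big).
\]
If $\eta$ is small and $\ell\ll\eta$, then $\Phi$ is $N$-admissible with $N=C\eta/\ell$. So are the deformations of $\Phi$ used below. Let $\mathcal O=\{x_0-R\ell\le x'\le x\le x_0+R\ell\}$. On $\mathcal O$, \eqref{sub} gives
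\[
\Phi_t-\M(\Phi_{qq})-\M(\Phi_{q'q'})\ge c\eta/\ell ,
\]
while the last term of \eqref{super} is at most $C(1+K\eta^2/\ell)$. Thus \eqref{super} holds if we choose first $\eta$ and then $\ell_0$ small.

{\it Step 2: the boundary values.} Let $t=s$. Where $\phi\le0$ we have $W\le0$, because $u_x\le M$. Where $\phi>0$ we have $x\ge x_0+2\ell$ and $x'\le x_0-2\ell$. Then \eqref{gap} gives $W\le-A\ell+\eta\ell\sup\phi\le0$.

Next let $x=x'$. Deform $\Phi$ to $\Phi-\vartheta\,\Phi(t,\frac{q+q'}2,\frac{q+q'}2)$ with $0\le\vartheta\le1$. Since $\Phi\ge0$ on the diagonal, Lemma \ref{L:double}(i) shows that $W$ increases with $\vartheta$ and vanishes for $\vartheta=1$. So $W\le0$.

Finally, let $W^0$ correspond to $\eta=0$, with the same $q_0$. It vanishes for $x=x'$, and $W^0_x=\mu(u_x-p)\le C\e$, since $P=M$. So $W^0\le CKR\ell^2$ on $\mathcal O$. On the remaining two sides of $\mathcal O$, integration in $\eta$ gives
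\[
W\le CKR\ell^2-\tfrac12\eta\ell\,\G(1,0)\le0 .
\]

{\it Step 3.} By Lemma \ref{L:MP}, $W\le0$. At $(t_1,x_0,x_0)$ the solution of \eqref{pp} is $p=p'=p_0$, so $W=0$ there. Hence $W_x\le0$ at this point, and $u_x(t_1,x_0)\le p_0\le M-c_1\eta+CK\ell$. Take $\theta=c_1\eta/2$.
\end{proof}

To iterate the lemma we need the condition
\begin{equation}\label{G}
\liminf_{r\downarrow0}\ r^{-1/2}\osc_{[t-r,t]}\o<\infty\quad\text{for every }t\in(0,T].
\end{equation}

\begin{lem}\label{L:BM}
Almost every Brownian path satisfies \eqref{G}.
\end{lem}

\begin{prop}\label{P:cont}
Suppose that $g=0$ or that \eqref{G} holds. For the functions $u$ that satisfy \eqref{class} and $\|u_{xx}(0,\cdot)\|\le H$, the gradients $u_x$ have a common modulus of continuity in $(t,x)$.
\end{prop}
\begin{proof}
Extend $u$, $g$, and $\o$ to $t<0$ as constants in time. After enlarging $H$, we have \eqref{class} and $|u_x|\le H$ throughout. Lemma \ref{L:growth} remains valid, since Lemma \ref{L:MP} can be applied successively on the two sides of $t=0$.

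Fix $t_0\in[0,T]$. Let $A(r)$ be the supremum, over $u$ and $x_0$, of the oscillation of $u_x$ on $\{|t-t_0|\le r,\ |x-x_0|\le r\}$. By compactness of $[0,T]$, it suffices to show that $A_*:=A(0+)$ vanishes. Suppose that $A_*>0$.

As $2\alpha>1/2$, there is $K$ such that $\e(t_0-\ell^2,t_0)\le K\ell$ for arbitrarily small $\ell$. Take $R,\theta,\ell_0$ from Lemma \ref{L:growth} for the parameters $2K+2$ and $A_*/8$. Choose $r$ with $A(r)\le A_*+\theta/2$. Then choose one such $\ell$ much smaller than $\ell_0$ and $r/R$, and put $s=t_0-\ell^2$. Finally choose $r'\le\ell^2/2$ so small that $\e(s,t_0+r')\le(K+1)\ell$.

Given $u$ and $x_0$, let $M$ and $m$ be the supremum and infimum of $u_x$ on the $r$-neighborhood of $(t_0,x_0)$. Suppose that $M-m\ge A_*/2$. The mean slope of $u(s,\cdot)$ on $[x_0-\ell/2,x_0+\ell/2]$ is then at most $M-A_*/4$ or at least $m+A_*/4$. In the first case Lemma \ref{L:growth} applies, with $\sqrt{t_1-s}$ in place of $\ell$, at each point of the $r'$-neighborhood. It gives $u_x\le M-\theta$ there. In the second case we apply it to $-u$. Hence
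\[
A(r')\le\max\{A_*/2,\ A_*-\theta/2\}<A_* ,
\]
a contradiction.
\end{proof}

\section{Classical solutions and extremal viscosity solutions}\label{S:cl}

In this section we assume either Assumption \ref{A:semi}, or Assumption \ref{A:g} together with \eqref{G}. In the first case we apply Section \ref{S:est} to $\tilde u$, with $g=0$. By \eqref{F}, $\tilde u$ satisfies \eqref{class} with modified constants.

\subsection{Regular drifts}
\begin{prop}\label{P:classical}
If $f$ is regular and $u_0\in C_b^\infty$, then \eqref{RPDE} has a unique classical solution on $[0,T]$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{L:partial}. Let $u$ be a classical solution on every compact subinterval of $[0,T^*)$. By (c), it suffices to bound all $x$-derivatives of $u$ up to $T^*$. We already know that $u$ and $u_x$ are bounded and that $u_x$ is uniformly continuous.

{\it Step 1: $u_{xx}$ is bounded.} In the semilinear case we argue with $\tilde u$. Fix $K$ such that $\e(T^*-2\ell^2,T^*)\le K\ell$ for arbitrarily small $\ell$. For such an $\ell$, let $t_1\in[T^*-\ell^2,T^*)$ and $s=t_1-\ell^2$. For $\Psi\in\{P,Q\}$ put $\hat\Psi(t,x)=\Psi(t,x,u,u_x)$. By \eqref{transport}, $\po\hat\Psi=g_z\hat\Psi_x$.

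Let $a=f_\g$ along $u$. Then $\pa_x\pt u=au_{xxx}+O(1+|u_{xx}|)$. The third derivatives cancel in $\pt\hat\Psi-a\hat\Psi_{xx}$, and we find
\begin{gather*}
|\pt\hat P-a\hat P_{xx}|\le C(1+u_{xx}^2),\qquad |\pt\hat Q-a\hat Q_{xx}|\le C\e(1+u_{xx}^2),\\
|\hat P_x-u_{xx}|+|\hat Q_x-1|\le C\e(1+|u_{xx}|).
\end{gather*}
Here $C$ may depend on the derivatives of $f$.

Let $\mathcal O=\{0\le x-x'\le(2K+1)\ell\}$. Fix $n\ge2$ with $\l ne^{-4K-1}\ge4$, and let $A>0$ be small. If $\ell$ is small enough, then $|\hat P(t,x)-\hat P(t,x')|\le A$ on $\mathcal O$. Put
\begin{gather*}
\Omega(t,r)=A\big[n(1-e^{-r/\ell})+(t_1-t)/\ell^2\big],\\
W=\pm\big[\hat P(t,x)-\hat P(t,x')\big]-\Omega\big(t,\hat Q(t,x)-\hat Q(t,x')\big).
\end{gather*}
On $\mathcal O$ the argument $r$ lies in $[-2K\ell,(4K+1)\ell]$, and $r\ge\ell$ on the outer side. So $W\le0$ for $t=s$ and on $\pa\mathcal O$. Moreover $\Omega_r\le nAe^{2K}/\ell$, so $\e(1+\Omega_r)$ is small.

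Where $|\nabla W|\ge1$, \eqref{MP} holds with a large $C'$. Where $|\nabla W|\le1$, we have $|\hat P_x|\le\Omega_r|\hat Q_x|+1$ at both points. This gives $|u_{xx}|\le C(1+\Omega_r)$ and $\hat Q_x\ge1/2$ at both points. Therefore
\begin{align*}
\pt W-aW_{xx}-a'W_{x'x'}&\le-\Omega_t+\tfrac\l2\Omega_{rr}+C(1+\Omega_r)^2\\
&\le-\frac A{\ell^2}+C\Big(1+\frac{nAe^{2K}}\ell\Big)^2\le0,
\end{align*}
if first $A$ and then $\ell$ are small. By Lemma \ref{L:MP}, $W\le0$. Since $W$ vanishes on the diagonal at time $t_1$, we obtain $|\hat P_x|\le(nA/\ell)\hat Q_x$. Thus $|u_{xx}(t_1,\cdot)|\le C(1+nA/\ell)$, uniformly in $t_1$.

{\it Step 2.} By Step 1 we may pull $u$ back on $[s,T^*)$ for some $s<T^*$. The bounded function $\g=\tilde u_{xx}$ solves $\g_t=(F_\g\g_x+k)_x$ with $k$ bounded. By the De Giorgi--Nash theorem, it is H\"older continuous up to $T^*$. The Schauder estimates then bound all $x$-derivatives of $\tilde u$, and so those of $u$. See \cite[Chapters III and IV]{LSU} for both results.
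\end{proof}

\subsection{Continuous drifts}
Let $f$ satisfy Assumption \ref{A:f}, and put
\[
G_n=\max\Big\{f,\ K_0+2L(|y|+|z|)+2\Lambda\g^+-\tfrac\l2\g^--(n-|x|)^+\Big\}.
\]
On any compact set, $G_n=f$ for large $n$. For fixed $n$, the second entry is the larger one outside a compact set, so $G_n$ is uniformly continuous. Extend $G_n$ to $t<0$ as a constant in time. Let $\ol f_n$ be $1/n$ plus a mollification of $G_n$ that uses only past times and is within $1/n$ of $G_n$.

Then $\ol f_n$ is regular, $\ol f_n\ge f$, and $\ol f_n\to f$ locally uniformly. The $\ol f_n$ satisfy Assumption \ref{A:f} with common constants, which we again call $K_0,L,\l,\Lambda$. Define $\ul f_n\le f$ symmetrically.

Let $u_0\in C_b^{1,1}$. Mollify $u_0$ at scale $1/n$, and add or subtract $\|u_0'\|/n$. Let $\ol u_n$ and $\ul u_n$ be the classical solutions with these initial values and with the drifts $\ol f_n$ and $\ul f_n$.

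\begin{prop}\label{P:extremal}
The functions $\ol u_n$ and $\ul u_n$ converge locally uniformly, together with their $x$-derivatives, to viscosity solutions $\ol u$ and $\ul u$ of \eqref{RPDE}. Every subsolution $u_1$ with $u_1(0,\cdot)\le u_0$ satisfies $u_1\le\ol u$. Every supersolution $u_2$ with $u_2(0,\cdot)\ge u_0$ satisfies $u_2\ge\ul u$.
\end{prop}
\begin{proof}
By Lemma \ref{L:barrier} and Propositions \ref{P:Lip} and \ref{P:cont}, the $\ol u_n$ and $\pa_x\ol u_n$ are uniformly bounded and equicontinuous. By (d), every subsequential limit is a viscosity solution. Any $u_1$ as above is a subsolution for $\ol f_n$, so $u_1\le\ol u_n$ by Lemma \ref{L:partial}. This applies to the subsequential limits themselves, so they all coincide. The argument for $\ul u_n$ is the same.
\end{proof}

\section{Viscosity solutions: comparison principle}\label{S:comp}

It remains to decide whether $\ol u=\ul u$.

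\subsection{Stochastic PDEs with nonlinear diffusion}\label{S:ito}
Let $B$ be a Brownian motion for a filtration that satisfies the usual conditions, and let $\o=B$. Let $g$ be deterministic and satisfy Assumption \ref{A:g}. Let $f$ be a progressively measurable random field that satisfies Assumption \ref{A:f} with deterministic constants. Let $u_0\in C_b^{1,1}$.

We take the mollification radius in $\ol f_n$ and $\ul f_n$ deterministic, and so small that the error exceeds $1/n$ with probability at most $2^{-n}$. These drifts are then adapted, and almost surely $\ul f_n\le f\le\ol f_n$ for large $n$. By Lemma \ref{L:BM}, Proposition \ref{P:extremal} holds almost surely.

The solutions $\ol u_n,\ul u_n$ are adapted. Indeed, the triples of a path, a drift, and a classical solution on $[0,t]$ with a given initial value form a Borel set. By uniqueness this set is a graph, hence the graph of a Borel map. So the rough integrals below are Stratonovich integrals \cite[Chapter 5]{FH}.

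For a function $v$, let $v^r(t,x)$ be its average over $[t-r,t]\times[x-r,x+r]$, where $v(t,\cdot)=v(0,\cdot)$ for $t<0$. Given $R$, a constant $N=N(R)\ge1$ will be fixed in Lemma \ref{L:stab}. Let $\varsigma\le T$ be the first time at which, for some $n$,
\[
\|\ol u_n(t,\cdot)\|_{C^1}+\|\ul u_n(t,\cdot)\|_{C^1}>R\quad\text{or}\quad\big\|\big(\pa_x\ol u_n-(\pa_x\ol u_n)^r\big)(t,\cdot)\big\|>\frac1{2N},
\]
and $\varsigma=T$ if there is no such time. The estimates of Section \ref{S:est} are uniform in $n$. So $\mathbb P(\varsigma=T)$ is arbitrarily close to $1$ if we choose first $R$ large and then $r$ small.

Put $\psi=e^{-\la x\ra}$. Let $\mathcal H$ be the $L^2$ space with inner product $(\phi,\phi')=\E\int_0^\varsigma\!\int_\R\phi\phi'\psi\,dx\,dt$. Apart from convergence and uniform parabolicity, we use only the following bounds on the drifts $f_n\in\{\ol f_n,\ul f_n\}$:
\begin{equation}\label{struct}
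|f_n|+|\pa_yf_n|+|\pa_zf_n|\le C_R(1+|\g|)\quad\text{for }|y|,|z|\le R .
\end{equation}

Let $u$ and $\hat u$ be two of our classical solutions. Write
\[
v=u_x,\quad\g=u_{xx},\quad\tau=\pt u,\quad w=u-\hat u,\quad m=w_x,\quad\xi=(w,m).
\]
A hat denotes evaluation along $\hat u$. Put $g^1=g_x+g_yv+g_z\g$ and $j=g_yg+g_zg^1$. In It\^o form, $du=(\tau+j/2)\,dt+g\,dB$. For a density $\Xi(t,x,v,w,m)$, It\^o's formula and an integration by parts give, up to a local martingale,
\begin{equation}\label{ito}
d\int\Xi\,dx=\int\Big[\Xi_t-\tau\,\pa_x(\Xi_v)+(\tau-\hat\tau)\big(\Xi_w-\pa_x(\Xi_m)\big)+\I\Big]dx\,dt .
\end{equation}
Here $\pa_x$ is the total derivative and, with $S=(g^1,\,g-\hat g,\,g^1-\hat g^1)$,
\[
2\I=D^2_{(v,w,m)}\Xi\,[S,S]-j\,\pa_x(\Xi_v)+(j-\hat j)\big(\Xi_w-\pa_x(\Xi_m)\big).
\]
This is a polynomial of degree two in $(\g,\hat\g)$. In its quadratic part, the terms with $\g^2$ and $\hat\g^2$ cancel, and
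\begin{equation}\label{cancel}
\I=\tfrac12(\Xi_{vm}+\Xi_{mm})(g_z-\hat g_z)^2\g\hat\g+\I_1,\qquad\I_1\text{ affine in }(\g,m_x).
\end{equation}
Suppose that $\Xi$ is $\psi$ times a quadratic form in $\xi$. Then every term of $\I$ contains two factors from the list $w$, $m$, $m_x$, $g-\hat g$, $g^1-\hat g^1$, $j-\hat j$. Each of these has the form $O(|\xi|)+O(|\xi|)\g+O(1)m_x$. So in this case
\begin{equation}\label{I1}
|\I_1|\le C\psi|\xi|\big(|\xi|+|\xi||\g|+|m_x|\big).
\end{equation}

\begin{lem}\label{L:minty}
Along a subsequence, $h_n:=(\ol f_n-\ul f_n)(\cdot,\ol u_n,\pa_x\ol u_n,\pa^2_{xx}\ol u_n)\to0$ in $\mathcal H$.
\end{lem}
\begin{proof}
Let $\g_n=\pa^2_{xx}\ol u_n$ and $\tau_n=\pt\ol u_n$. Take $\Xi=\psi v^2$ in \eqref{ito}. Then $|\I|\le C\psi(1+|\g_n|)$ by \eqref{cancel}, and $\tau_n\g_n\ge\l\g_n^2-C|\g_n|$. So $\g_n$ and $\tau_n$ are bounded in $\mathcal H$. Along a subsequence, $\g_n\rightharpoonup\g_*$, $\tau_n\rightharpoonup\tau_*$, and $(\tau_n,\g_n)$ converges to some $e$.

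We now use Minty's argument. Take $u=\ol u_n$, $\hat u=\ol u_k$, and $\Xi=\psi m^2$. The local martingale is a martingale by the bound just proved. By Proposition \ref{P:extremal}, $\xi\to0$ boundedly and pointwise as $n,k\to\infty$. Hence \eqref{ito}--\eqref{I1} give
\[
2(\tau_n-\tau_k,\g_n-\g_k)=(c_{n,k}\g_n,\g_k)+o(1),\qquad c_{n,k}=(g_z-\hat g_z)^2 .
\]
As $k\to\infty$, the functions $c_{n,k}$ converge boundedly to some $c_n$, and $c_n\to0$ boundedly. Thus $(c_{n,k}\g_n,\g_k)\to(\g_n,c_n\g_*)$, which tends to $0$ with $n$. The iterated limit of the left side is $4[e-(\tau_*,\g_*)]$. So $e=(\tau_*,\g_*)$.

The functions $\tau_n'=\ol f_n(\cdot,\ol u_n,\pa_x\ol u_n,\g_*)$ converge strongly in $\mathcal H$, by dominated convergence. Therefore
\[
\l\|\g_n-\g_*\|_{\mathcal H}^2\le(\tau_n-\tau_n',\g_n-\g_*)\to0 .
\]
It follows that $h_n\to0$ in measure. Since $|h_n|\le C(1+|\g_n|)$ and the $\g_n^2$ are uniformly integrable, $h_n\to0$ in $\mathcal H$.
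\end{proof}

\begin{lem}\label{L:stab}
Let $u=\ol u_n$ and $\hat u=\ul u_n$. If $N(R)$ is large enough, then
\[
\sup_{t\le T}\E\int\psi|\xi|^2(t\wedge\varsigma,x)\,dx\le C\Big(\int\psi|\xi|^2(0,x)\,dx+\|h_n\|^2_{\mathcal H}\Big),
\]
with $C$ independent of $n$.
\end{lem}
\begin{proof}
Take $\Xi=\psi|\xi|^2\Pi$ with $\Pi=1+N(v-v^r)^2$. Up to time $\varsigma$ we have $1\le\Pi\le2$, and $\Pi'=2N(v-v^r)$ satisfies $|\Pi'|\le1$. Also, $v^r$ is Lipschitz in $(t,x)$ with constant $CR/r$. In this proof $C_0$ depends on $R$ but not on $N$ or $r$, while $C$ and the $O$-terms may depend on all three. We have $\Xi_t=O(\psi|\xi|^2)$ and
\begin{align*}
-\pa_x(\Xi_v)&=-2N\psi|\xi|^2\g-2\psi\Pi'mm_x+O(\psi|\xi|^2),\\
\Xi_w-\pa_x(\Xi_m)&=-2\psi\Pi m_x-2\psi\Pi'm\g+O(\psi|\xi|).
\end{align*}
By \eqref{struct}, there are $a_1,a_2\in[\l,\Lambda]$ such that
\[
|\tau-a_1\g|\le C_0,\qquad|\tau-\hat\tau-a_2m_x|\le C_0|\xi|(1+|\g|)+|h_n| .
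\]
Since $\Xi_{vm}+\Xi_{mm}=2\psi(m\Pi'+\Pi)$, the first term in \eqref{cancel} is at most $C_0\psi|\xi||\g|(|\xi||\g|+|m_x|)$. Altogether, the integrand in \eqref{ito} is at most $\psi$ times
\begin{align*}
&-2\l m_x^2-2\l N|\xi|^2\g^2+C_0\big(|\xi||\g|+|h_n|\big)\big(|m_x|+|\xi||\g|\big)\\
&\qquad+C|\xi|\big(|\xi|+|m_x|+|\xi||\g|+|h_n|\big).
\end{align*}
Choose $N$ large in terms of $C_0$ and $\l$. By Young's inequality, this expression is then at most $C(|\xi|^2+h_n^2)$. Localization and Gronwall's lemma complete the proof.
\end{proof}

\begin{thm}\label{T:BM}
Let $\o=B$. Let $f$ be progressively measurable and satisfy Assumption \ref{A:f} with deterministic constants. Let $g$ be deterministic and satisfy Assumption \ref{A:g}, and let $u_0\in C_b^{1,1}$. Then, almost surely, comparison holds for \eqref{RPDE} and there is exactly one viscosity solution. This solution is adapted. If $g$ does not depend on $y$, the same is true for every bounded, uniformly continuous $u_0$.
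\end{thm}
\begin{proof}
By Lemmas \ref{L:minty} and \ref{L:stab}, $\ol u=\ul u$ up to time $\varsigma$. So $\ol u=\ul u$ on $[0,T]\times\R$ almost surely, and Proposition \ref{P:extremal} gives the first assertion.

Now let $g$ be independent of $y$. For $\ve=1/k$, choose $u_0^\pm\in C_b^\infty$ with $u_0^-\le u_0\le u_0^+\le u_0^-+\ve$. Let $u^\pm$ be the corresponding solutions. The function $u^-+\ve e^{Lt}$ is a viscosity supersolution. So any sub- and supersolution $u_1,u_2$ with $u_1(0,\cdot)\le u_0\le u_2(0,\cdot)$ satisfy
\[
u_1\le u^+\le u^-+\ve e^{LT}\le u_2+\ve e^{LT}.
\]
This proves comparison. For the same reason, the $u^+$ form a Cauchy sequence in the supremum norm. Their limit is a solution by (d).
\end{proof}

\begin{rem}\label{R:g}
A test function that touches a Lipschitz function has bounded slope at the contact point. So we may cut off $g$ for large $|z|$. Consequently, let $g$ be any $C^\infty$ function that is $C_b^\infty$ for bounded $z$, and let $f$ and $u_0\in C_b^{1,1}$ be as in Theorem \ref{T:BM}. Then, almost surely, comparison holds among sub- and supersolutions that are Lipschitz in $x$.
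\end{rem}

\subsection{Rough PDEs with semilinear diffusion}
\begin{thm}\label{T:semi}
Let $\o$ be any rough path as in Section \ref{S:pre}, and let Assumptions \ref{A:f} and \ref{A:semi} hold. Let $u_0$ be bounded and uniformly continuous. Then comparison holds for \eqref{RPDE}, and there is exactly one viscosity solution.
\end{thm}
\begin{proof}
{\it Step 1.} Let $u_0\in C_b^{1,1}$. By \eqref{F}, the transforms of $\ol f_n$ and $\ul f_n$ are uniformly parabolic, converge locally uniformly, and satisfy \eqref{struct}. So Lemmas \ref{L:minty} and \ref{L:stab} apply to the transformed solutions. Here $g=0$ and $\varsigma=T$, and no probability is involved. Hence $\ol u=\ul u$.

{\it Step 2.} Let $u$ and $\hat u$ be classical solutions with the same drift $\ol f_n$. We claim that
\begin{equation}\label{Linf}
\|u-\hat u\|\le C\|u(0,\cdot)-\hat u(0,\cdot)\| ,
\end{equation}
where $C$ depends on the size of the initial values, but not on their regularity or on $n$. It suffices to prove this on an interval $[0,t_0]$, with $t_0$ equally uniform, and then to restart.

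We pass to the transformed functions and keep the same names. The derivatives of $X-x$ and $Y-y$ in $(x,y)$ are $O(t^\alpha)$. So \eqref{F} gives, for bounded $y$,
\[
|F_z|\le C(1+|z|),\qquad|F_y|\le C+Ct^\alpha(z^2+|\g|).
\]
Fix $t\le t_0/2$, and rescale $u$ to $u(ts,\sqrt t\,x)$ for $s\in[1,2]$. Rescale $\hat u$ in the same way. By Proposition \ref{P:Lip}, the rescaled functions have bounded gradients. Thus $u_s=a_1u_{xx}+O(1)$. Differentiating $\int\psi(x-x_0)u_x^2\,dx$ in $s$ gives
\[
\sup_{x_0}\int_1^2\!\!\int_{x_0-1}^{x_0+1}u_{xx}^2\,dx\,ds\le C .
\]
The difference $w=u-\hat u$ solves
\[
w_s=aw_{xx}+bw_x+cw,\qquad\l\le a\le\Lambda,\quad|b|\le C,\quad|c|\le Ct^\alpha(1+|u_{xx}|).
\]

We use the parabolic Aleksandrov--Bakelman--Pucci estimate \cite[Theorem 7.1]{Li}. It states that if $\phi_s\le a\phi_{xx}+b\phi_x+k$ on $[1,2]\times[x_0-R,x_0+R]$, and $\phi\le0$ on the parabolic boundary, then $\phi\le C_R\|k\|_{L^2}$. Put $S=\sup(w-\|w(1,\cdot)\|)^+$ and $C_1=\Lambda+\|b\|$. Apply the estimate to
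\[
\phi=w-\|w(1,\cdot)\|-Se^{C_1(s-1)}\frac{\cosh(x-x_0)}{\cosh R},\qquad\text{where }\cosh R=2e^{C_1}.
\]
Evaluating at $x=x_0$ and taking the supremum over $x_0$, we get $S\le S/2+Ct^\alpha\|w\|$. The same holds for $-w$. For small $t_0$, in the original scale, this gives
\[
\sup_{[t,2t]\times\R}|w|\le(1+Ct^\alpha)\|w(t,\cdot)\| .
\]
The product of these factors over dyadic $t$ converges, which proves \eqref{Linf}.

{\it Step 3.} Letting $n\to\infty$, we obtain \eqref{Linf} for the solutions of Step 1. We conclude as in the proof of Theorem \ref{T:BM}, with $C\ve$ in place of $\ve e^{LT}$.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 7.14]{BKMZ} imply Assumption \ref{A:f}. Indeed, there $f$ is a uniform limit of uniformly parabolic drifts that are convex or concave in $\g$. It is therefore convex or concave itself, and has the same slopes as $\g\to\pm\infty$.
\end{rem}

\section{An anticipating drift with two solutions}\label{S:ex}

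Fix $g\in C_c^\infty(\R^2)$ with $g(y,z)=yz$ for $|y|,|z|\le1$. It satisfies Assumption \ref{A:g}. Fix also a convex $G\in C^\infty(\R)$ with $1/4\le G'\le2$ and $G(\g)=\g+\g^2$ for $|\g|\le1/4$. The idea is that the noise transports two nearby solutions with different velocities. An oscillating drift that knows the path in advance can turn this difference into growth.

For $c,\d>0$ and $\ell\in\{2^{-n}:n\ge1\}$, call the interval $[t,t+\ell^2]$ \emph{$(c,\d)$-good} if
\[
\big|c(\o_{t+s\ell^2}-\o_t)/\ell-s\big|\le\d\quad\text{for all }s\in[0,1].
\]
For Brownian motion this event has a positive probability that does not depend on $t$ or $\ell$. Blumenthal's zero--one law and Fubini's theorem then show that almost every path has the following property, first for rational $c,\d$ and hence for all:
\begin{equation}\label{good}
\text{for all $c,\d>0$, a.e.\ $t$ starts arbitrarily short $(c,\d)$-good intervals.}
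\end{equation}

\begin{lem}\label{L:pump}
Assume \eqref{good}. For each $\ve\in(0,1/4]$ there is $\kappa(\ve)>0$ with the following property. Let $J\subset[0,T]$ be a closed interval, and let $0<c<c'\le1/2$ satisfy $c'-c\le\kappa(\ve)|J|$. Then there are smooth functions $u_1,u_2$ on $J\times\R$, $2\pi$-periodic in $x$, such that
\begin{equation}\label{pump}
\po u_i=g(u_i,\pa_xu_i),\qquad\pt(u_1-u_2)\le G\big(\pa^2_{xx}(u_1-u_2)\big).
\end{equation}
They satisfy $|u_1|\le2c'$ and $|u_2|+|\pa_{xx}^2u_2|+|\pt u_2|\le C\ve$. The pair $(u_1,u_2)$ equals $(c,0)$ near the left end of $J$ and $(c',0)$ near the right end.
\end{lem}
\begin{proof}
{\it Step 1: a model cycle.} Fix $b_0,\chi\in C_c^\infty(0,1)$ with values in $[0,1]$, such that $b_0\ne0$ and $\chi=1$ on the support of $b_0$. Put $b=\ve b_0$ and $\kappa=\frac18\int_0^1b^2$. For $\nu\in[0,2\kappa]$ let
\[
k(s)=\int_0^s\Big(\frac{b^2}2-m\chi\Big),\qquad m=\frac{4\kappa-\nu}{\int_0^1\chi}\ge2\kappa ,
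\]
so that $k(1)=\nu$. Define
\begin{gather*}
\Upsilon(s,x)=k+b\cos x,\qquad\phi_2(s,x)=(\dot b+b)\sin x-b\cos x-\tfrac14b^2\sin2x,\\
\phi_1(s,x+s)=\Upsilon(s,x)+\phi_2(s,x).
\end{gather*}
Since $G(\Upsilon_{xx})=-b\cos x+\frac12b^2(1+\cos2x)$, we find
\begin{equation}\label{model}
(\pa_s\phi_1)(s,x+s)-\pa_s\phi_2(s,x)=\Upsilon_s-\Upsilon_x-\pa_x\phi_2=G(\Upsilon_{xx})-m\chi .
\end{equation}

{\it Step 2: insertion along the path.} Let $\d$ be small compared with $\kappa$. By splitting $J$ and $[c,c']$ into equal parts, we may assume that $c'\le(1+\d)c$. By \eqref{good} and Vitali's covering theorem, $J$ contains finitely many disjoint $(c,\d)$-good intervals, each of length at most $c\d$, whose total length $\Sigma$ is at least $|J|/2$. Take $\nu=(c'-c)/\Sigma\le2\kappa$.

Between these intervals, $u_1$ is constant and $u_2=0$. Consider one of them, $I=[t_1,t_1+\ell^2]$, and let $c_I\in[c,c']$ be the value of $u_1$ at time $t_1$. Write $s=(t-t_1)/\ell^2$ and $\varpi=\o_t-\o_{t_1}$. Put
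\[
\tilde u_1=c_I+\ell^2\phi_1(s,x/\ell),\qquad\tilde u_2=\ell^2\phi_2(s,x/\ell),
\]
and define $u_i$ by $u_i(t,x)=\tilde u_i\big(t,x+\varpi u_i(t,x)\big)$. This equation is uniquely solvable, because $|\varpi|\le2\ell/c$ and so $\varpi\,\pa_x\tilde u_i=O(\ell^2/c)=O(\d)$. Differentiation gives
\[
\po u_i=u_i\,\pa_xu_i,\qquad\pt u_i=\frac{\pa_t\tilde u_i}{1-\varpi\pa_x\tilde u_i},\qquad\pa^2_{xx}u_i=\frac{\pa^2_{xx}\tilde u_i}{(1-\varpi\pa_x\tilde u_i)^3},
\]
with the derivatives of $\tilde u_i$ taken at $x+\varpi u_i$. Since $I$ is good,
\[
(x+\varpi u_1)/\ell=x/\ell+s+O(\d),\qquad(x+\varpi u_2)/\ell=x/\ell+O(\d).
\]
By \eqref{model}, for $s$ in the support of $b$,
\[
\pt(u_1-u_2)-G\big(\pa^2_{xx}(u_1-u_2)\big)\le-2\kappa+C\d\le0 .
\]
For the other values of $s$, we have $u_2=0$ and $u_1=c_I+\ell^2k(s)$ with $\dot k\le0$. So \eqref{pump} holds on $I$. Across $I$, the function $u_1$ increases by $\nu\ell^2$, and these increments add up to $c'-c$. The remaining properties are clear from the formulas.
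\end{proof}

\begin{thm}\label{T:counter}
For almost every Brownian path $\o$ there are bounded, uniformly continuous functions $k_1,k_2$ on $[0,T]\times\R$, $2\pi$-periodic in $x$, such that
\[
du=\big[G\big(u_{xx}-k_1(t,x)\big)+k_2(t,x)\big]\,dt+g(u,u_x)\,d\o_t,\qquad u(0,\cdot)=0,
\]
has at least two viscosity solutions.
\end{thm}
\begin{proof}
Let $\o$ satisfy \eqref{G} and \eqref{good}. For $j\ge1$ put $J_j=[2^{-j}T,2^{1-j}T]$ and $\ve_j=1/(4j)$. Choose a strictly decreasing sequence with $0<c_j\le\min\{1/2,\kappa(\ve_j)|J_j|\}$ and $c_j\to0$. On $J_j$, apply Lemma \ref{L:pump} with $\ve_j$ and $(c,c')=(c_{j+1},c_j)$. We obtain continuous functions $u_1,u_2$ on $[0,T]\times\R$ that vanish at $t=0$ and are smooth away from $t=0$.

Put $k_1=\pa^2_{xx}u_2$ and $k_2=\pt u_2$. Both tend to $0$ uniformly as $t\to0$, so they extend to uniformly continuous functions. The resulting drift satisfies Assumption \ref{A:f}. By \eqref{pump} and (d), $u_2$ is a viscosity solution and $u_1$ is a viscosity subsolution. The solution $\ol u$ of Proposition \ref{P:extremal} therefore satisfies $\ol u(T,\cdot)\ge u_1(T,\cdot)=c_1>0=u_2(T,\cdot)$.
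\end{proof}

By Theorem \ref{T:BM}, $k_1$ and $k_2$ cannot be chosen adapted with deterministic bounds. A different gap between the adapted and the path-by-path theories, caused by nonadapted solutions rather than coefficients, was found for SDEs in \cite{SW}.

\section{Concluding remarks}

For uniformly parabolic drifts that are merely continuous in $(t,x)$, the picture is as follows.

\medskip\noindent{\bf A.} If $g$ is semilinear, comparison and existence hold along every rough path.

\medskip\noindent{\bf B.} If $g$ is nonlinear and the path satisfies \eqref{G}, there are a largest and a smallest solution for $C_b^{1,1}$ data. For almost every Brownian path there is a drift for which they differ.

\medskip\noindent{\bf C.} If $g$ is nonlinear, the noise is Brownian, and $f$ is adapted, they coincide almost surely.

\medskip
The proof of comparison in \cite{BKMZ} rests on the equality of the envelopes of piecewise classical super- and subsolutions, and this equality is left open there for general $g$. Our construction verifies it in case C for $C_b^{1,1}$ data. By \cite[Theorem 6.8]{BKMZ}, it fails in the example of Section \ref{S:ex}.

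Some questions remain. In case C we have not treated general uniformly continuous data when $g$ depends on $y$. We have also not proved existence without the condition on $g$ at large gradients. Finally, our counterexample needs increments of $\o$ that are large compared with $\sqrt{t-s}$, and we do not know whether pathwise comparison holds for all $1/2$-H\"older paths.

\section{Appendix: Proofs of two lemmas from Section \ref{S:est}}

\begin{proof}[Proof of Lemma \ref{L:MP}]
Let $\chi$ be constant along the flow of $d(x,x')=-\mathbf b\,d\o$, with $\chi(s,x,x')=(1+x^2+x'^2)^{1/2}$. Its first and second spatial derivatives are bounded, and it tends to infinity at infinity. Suppose that $V=W-\ve(\chi+C_1(t-s))$ reaches the value $0$. It then does so for a first time $t_0>s$, at an interior point where $W>0$. At this point $\nabla W=O(\ve)$ and $D^2W\le O(\ve)$. So \eqref{MP} gives $\pt W\le C_2\ve$, with $C_2$ independent of $C_1$.

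Along the trajectory of the flow through this point, $V$ is $C^1$ in time, with derivative $\pt W-\ve C_1$. This derivative must be nonnegative at $t_0$, which is impossible if $C_1>C_2$. Hence $V<0$, and we let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:BM}]
Let $B$ be two-sided and $r_j=4^{-j}$. For fixed $t'$ and $n$, put
\[
\xi_j=2^j\osc_{[t'-r_j,\,t'-r_{j+1}]}B\quad(n\le j<2n),\qquad\xi_{2n}=2^{2n}\osc_{[t'-r_{2n},\,t']}B .
\]
These variables are independent, and $\E e^{\xi_j}\le C$. So $\sum_j\xi_j>Kn$ has probability at most $C^{n+1}e^{-Kn}$. Moreover,
\[
\sum_{j=n}^{2n-1}2^j\osc_{[t'-r_j,\,t']}B\le2\sum_{j=n}^{2n}\xi_j .
\]
There are $O(16^n)$ points $t'\in r_{2n}\mathbb Z\cap[0,T+1]$. Take $K$ large and apply the Borel--Cantelli lemma. Almost surely, for all large $n$, each such $t'$ has an index $j\in[n,2n)$ with $\osc_{[t'-r_j,t']}B\le2K\sqrt{r_j}$. Given $t\in(0,T]$, choose $t'\in[t,t+r_{2n})$. Then $[t-r_j/2,t]\subset[t'-r_j,t']$, and \eqref{G} follows.
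\end{proof}

\end{document}
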